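\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gnp}{\mathcal{G}_{n,p}}

\title{Hitting times for connectivity in square percolation\\ and the threshold for coarse cubical rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the square graphs of an Erd\H{o}s--R\'enyi random graph $\Gamma$, which encode how the flats of the random right-angled Coxeter group $W_\Gamma$ fit together. Behrstock, \c{C}i\c{c}eksiz and Falgas-Ravry found the connectivity thresholds of these graphs up to a factor $1+o(1)$. We determine exactly the steps of the random graph process at which they are connected. We also find the limit law of the second largest square component for all $np^2\ge\sqrt6-2+\varepsilon$. Its size is $O(\log n)$, which proves a conjecture of the same authors with the optimal bound.

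On the geometric side, we show that a right-angled Coxeter group is coarsely cubically rigid only if every square of its graph is bonded. This is the converse of a theorem of Fioravanti, Levcovitz and Sageev, which they left open. We deduce the limiting probability that $W_\Gamma$ is coarsely cubically rigid for every $p=p(n)$.
\end{abstract}

\section{Introduction}

To a graph $\Gamma$ one attaches the \emph{right-angled Coxeter group} (RACG) $W_\Gamma$. It is generated by one involution for each vertex, subject to the relations that adjacent vertices commute. Write $\Gamma\sim\Gnp$ when $\Gamma$ has vertex set $[n]$ and its edges are present independently with probability $p=p(n)$. Then $W_\Gamma$ is the \emph{random RACG}, first studied by Charney and Farber~\cite{CF}.

Much of the geometry of $W_\Gamma$ is governed by the \emph{squares} of $\Gamma$, that is, its induced $4$--cycles~\cite{DT,BFHS}. The two non-edges of a square are its \emph{diagonals}. The \emph{square graph} $T_1(\Gamma)$ has the non-edges of $\Gamma$ as its vertices, two being adjacent if they are the diagonals of a square. Its line graph is denoted by $S(\Gamma)$. We regard graphs with at most one vertex as connected.

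Behrstock, Falgas-Ravry and Susse~\cite{BFS} showed that a giant component appears in $T_1(\Gamma)$ when $np^2$ passes $d_c:=\sqrt6-2$, a value predicted by Bollob\'as and Riordan~\cite{BR}. Susse~\cite{Susse} proved that $S(\Gamma)$ is a.a.s.\ disconnected if $np\to\infty$ and $np^2\le(1-\varepsilon)\log n$, and conjectured that this is sharp. Behrstock, \c{C}i\c{c}eksiz and Falgas-Ravry~\cite[Theorem 1.1]{BCF} proved his conjecture. They showed that the connectivity thresholds of $S(\Gamma)$ and $T_1(\Gamma)$ are $np^2=(1+o(1))\log n$ and $np^2=(2+o(1))\log n$ respectively.

Our first result locates both transitions to within a single edge, as Bollob\'as and Thomason~\cite{BT} did for ordinary connectivity. Adding an edge can disconnect a square graph, so one must also show that connectivity is not lost again. Let $G_0,G_1,\dots,G_{\binom n2}$ be the random graph process, in which edges arrive one at a time in uniformly random order. Call a square \emph{bare} if neither of its diagonals has a common neighbour outside the square. Let
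\begin{itemize}
\item $\tau_T$ be the first $m$ such that every non-edge of $G_m$ has at least two common neighbours;
\item $\sigma$ be the first $m$ such that $G_m$ contains at least two $4$--cycles;
\item $\tau_S$ be the first $m\ge\sigma$ such that $G_m$ has no bare square.
\end{itemize}

\begin{theorem}[Hitting times]\label{thm:hitting}
A.a.s.\ the following hold simultaneously for all $0\le m\le\binom n2$:
\begin{enumerate}[(i)]
\item $T_1(G_m)$ is disconnected if and only if $m<\tau_T$;
\item $S(G_m)$ is disconnected if and only if $\sigma\le m<\tau_S$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Critical windows]\label{cor:windows}
Let $\Gamma\sim\Gnp$ and fix $c\in\mathbb R$.
\begin{enumerate}[(i)]
\item If $np^2=2\log n+\log\log n+c$, then $\PP(T_1(\Gamma)\text{ is connected})\to\exp(-e^{-c})$.
\item If $np^2=\log n+\log\log n+c$, then $\PP(S(\Gamma)\text{ is connected})\to\exp(-e^{-2c}/8)$.
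\end{enumerate}
\end{corollary}

Let $L_1\ge L_2$ be the sizes of the two largest components of $T_1(\Gamma)$, with a missing component counted as $0$. Then $T_1(\Gamma)$ is connected exactly when $L_2<1$, and $S(\Gamma)$ is connected exactly when $L_2<2$. The corollary consists of the cases $k=1,2$ of a formula for $\PP(L_2<k)$ that is valid for every $k$.

To state it, put $d=np^2$, let $Z$ be Poisson with mean $d$, and let $\xi(z)=\binom z2+2z$. Let $\mathcal B_d$ be the branching process in which the root has $\binom Z2$ children and each other individual has $\xi(Z)$ children, using independent copies of $Z$. This offspring law comes from~\cite{BR,BFS}. Write $\rho(d)$ for the survival probability of $\mathcal B_d$ and $\pi_j$ for the probability that its total size is $j$. Set
\[
I(d)=-\log\min_{0<s\le1}\EE s^{\xi(Z)-1},\qquad
\nu_j=\binom n2\frac{\pi_j}{j}\quad(j\ne3),\qquad \nu_3=\tfrac14n^5p^7e^{-3d}.
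\]
We shall see that $I(d)=\Theta(d)$ for $d\ge d_c+\varepsilon$, and that $I(d)/d\to1$ as $d\to\infty$.

\begin{theorem}[Component sizes]\label{thm:sizes}
Fix $\varepsilon>0$ and let $\Gamma\sim\Gnp$ with $d=np^2\ge d_c+\varepsilon$.
\begin{enumerate}[(i)]
\item For every integer $k=k(n)\ge1$,
\[\PP(L_2<k)=\exp\Big(-\sum_{j\ge k}\nu_j\Big)+o(1).\]
\item A.a.s.\ $L_1=(\rho(d)+o(1))\,e(\overline\Gamma)$ and $L_2\le(2+o(1))\log n/I(d)$.
\item If $d=o(\log n)$, then a.a.s.\ $L_2=(2+o(1))\log n/I(d)$. If $d$ is constant, then
$L_2-(2\log n-\frac52\log\log n)/I(d)$ is bounded in probability.
\end{enumerate}
\end{theorem}

The previous bound was $L_2=O((\log n/\log\log n)^2)$, under the stronger hypothesis $d\ge C\log\log n$~\cite[Theorem 1.4]{BCF}. A polylogarithmic bound for all $d\ge d_c+\varepsilon$ is~\cite[Conjecture 1.5]{BCF}, which Theorem~\ref{thm:sizes} therefore proves. The term $\nu_3$ counts components that the branching process does not see. It cannot be dropped: it becomes negligible at $d=\frac12\log n+\frac76\log\log n$, whereas $\nu_4$ does so already at $d=\frac12\log n+\frac34\log\log n$.

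\medskip

We turn to geometry. A \emph{cocompact cubulation} of a group is a proper cocompact action, by cubical automorphisms, on a CAT(0) cube complex. Pulling back the median of the complex along an orbit map gives a ternary operation on the group, defined up to bounded error. The group is \emph{coarsely cubically rigid} if any two such operations are at bounded distance. A square is \emph{bonded} if it has exactly three vertices in common with another square.

Fioravanti, Levcovitz and Sageev~\cite[Corollary C]{FLS} proved that $W_\Gamma$ is coarsely cubically rigid if every square of $\Gamma$ is bonded. They suggested that the converse might hold, and we show that it does.

\begin{theorem}\label{thm:bonded}
Let $\Gamma$ be a finite graph. Then $W_\Gamma$ is coarsely cubically rigid if and only if every square of $\Gamma$ is bonded.
\end{theorem}

By~\cite[Theorem 1.3]{BCF}, the random RACG is a.a.s.\ coarsely cubically rigid when $np^2$ and $n(1-p)$ are both at least $(1+\varepsilon)\log n$. Theorem~\ref{thm:bonded} lets us treat all $p$.

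\begin{theorem}[Coarse cubical rigidity]\label{thm:rigidity}
Let $\Gamma\sim\Gnp$ with $p=p(n)\in[0,1]$ arbitrary. Put $\beta=\frac18n^4p^4e^{-2np^2}$ and $\gamma=\frac12n^2(1-p)e^{-2n(1-p)}$. Then
\[\PP(W_\Gamma\text{ is coarsely cubically rigid})=(1+\gamma)e^{-\beta-\gamma}+o(1).\]
\end{theorem}

In particular, if $np\to\infty$ and $n^2(1-p)\to\infty$, then rigidity holds a.a.s.\ if and only if both $np^2$ and $2n(1-p)$ exceed $\log n+\log\log n$ by an amount tending to infinity. So the lower end of the range in~\cite{BCF} is asymptotically optimal, while at the upper end $1-p$ can be halved.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains notation, estimates for $\mathcal B_d$, and our exploration process. In Section~\ref{sec:main} we give an outline, prove that the giant component is unique (Section~\ref{sec:giant}), count the small components (Section~\ref{sec:small}), treat the random graph process (Section~\ref{sec:process}), and prove the geometric results (Section~\ref{sec:geometry}). Section~\ref{sec:remarks} lists some questions that remain open.

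\section{Preliminaries and definitions}\label{sec:prelim}

\subsection{Notation and probabilistic tools}
Let $N(g)$ be the set of common neighbours of a pair $g$ of vertices. The neighbours of a non-edge $g$ in $T_1(\Gamma)$ are the non-edges inside $N(g)$. We write $e(X)$ for the number of edges of $\Gamma[X]$. Note that $T_1(\Gamma[X])$ is an induced subgraph of $T_1(\Gamma)$. A \emph{component} always means a component of a graph $T_1(\cdot)$, and its \emph{size} is its number of pairs.

Throughout, $\ell=\log n$ and $d=np^2$. An event holds \emph{a.a.s.}\ if its probability is $1-o(1)$, and \emph{with overwhelming probability} (w.o.p.) if its probability is $1-n^{-\omega(1)}$. The \emph{main range} is
\[d_c+\varepsilon\le d\le100\ell .\]
Here $p=n^{-1/2+o(1)}$, and all our estimates are uniform over this range. In the main range, the event $\mathcal E$ that no pair has more than $\ell^2$ common neighbours holds w.o.p.

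We use the inequalities of Chernoff and Harris and the method of moments; see~\cite{JLR}. The latter is needed in this form: if $\EE(\Phi)_r=(1+o(1))\lambda^r$ for every fixed $r$, where $(\Phi)_r$ is the falling factorial, then $\PP(\Phi=i)=e^{-\lambda}\lambda^i/i!+o(1)$ for every fixed $i$. When $\lambda\to\infty$ this is Chebyshev's inequality.

Suppose $d\le100\ell$, and fix $t=O(\ell)$ distinct pairs inside a set $X$ of $O(\ell)$ vertices. By the Bonferroni inequalities, each vertex outside $X$ is a common neighbour of one of these pairs with probability $tp^2+O(t^2p^3)$. Hence
\begin{equation}\label{eq:closure}
\PP(\text{none of the $t$ pairs has a common neighbour outside }X)=(1+o(1))e^{-td}.
\end{equation}

\subsection{The branching process}
The function $\xi$ takes the values $0,2,5,9,\dots$. Consequently
\[\pi_1=(1+d)e^{-d},\qquad\pi_2=\tfrac12d^2e^{-2d},\qquad\pi_3=\pi_5=0.\]
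The mean $\EE\xi(Z)=d^2/2+2d$ exceeds $1$ exactly when $d>d_c$. In that case $\rho(d)>0$ and $I=I(d)>0$, and the minimum defining $I$ is attained at some $s=s(d)\in(0,1)$. Let $Z_0,Z_1,\dots$ be independent copies of $Z$.

\begin{lemma}\label{lem:bp}
Let $d\ge d_c+\varepsilon$.
\begin{enumerate}[(a)]
\item We have $d_c\le ds^2\le1$ and $d-\frac12\log d-2\le I\le d$. Moreover $I=\Theta(d)$.
\item For $j\ge1$ and $t\ge0$,
\[\PP\Big(\tbinom{Z_0}2+\xi(Z_1)+\dots+\xi(Z_{j-1})\le j+t\Big)\le(1+d)^2s^{-t}e^{-Ij}.\]
In particular $\pi_j\le(1+d)^2e^{-Ij}$.
\item In the main range, $\pi_j\ge n^{-o(1)}e^{-Ij}$ uniformly over $j=O(\ell)$ with $j\notin\{3,5\}$.
\item For constant $d$, we have $\pi_j=\Theta(j^{-3/2}e^{-Ij})$ as $j\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a tilted law by
\[\PP^*(Z=z)=e^Is^{\xi(z)-1}\PP(Z=z)=\frac{d^zs^{\xi(z)}}{\kappa\, z!},\qquad\text{where }\kappa=se^{d-I}.\]
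Minimality of $s$ gives $\EE^*\xi(Z)=1$, that is, $\sum_{z\ge1}(\xi(z)-1)d^zs^{\xi(z)}/z!=1$. The term $z=1$ shows that $x:=ds^2\le1$. Since $\xi(z)\ge2z$, we also get
\[0\le\sum_{z\ge0}(\xi(z)-1)x^z/z!=e^x(x^2/2+2x-1),\]
so $x\ge d_c$. Further $1\le\kappa\le e^x\le e$. As $I=d+\log s-\log\kappa$, the bounds on $I$ follow. Since $I$ is continuous and positive, this proves (a).

For $z\ge2$ we have $\binom z2=\xi(z-2)+1$ and $\PP(Z=z)\le d^2\PP(Z=z-2)$. Hence $\EE s^{\binom Z2}\le(1+d)^2\EE s^{\xi(Z)}$. As $\EE s^{\xi(Z)}=se^{-I}$, part (b) follows from Markov's inequality.

Put $\Xi_i=\xi(Z_1)+\dots+\xi(Z_i)$. By Dwass's formula~\cite{Dwass}, $r$ independent trees with offspring law $\xi(Z)$ have total size $i$ with probability $\frac ri\PP(\Xi_i=i-r)$. Therefore, for $i\ge1$,
\[\pi_{i+1}=e^{-Ii}\sum_{r\ge1}\PP\Big(\tbinom Z2=r\Big)\frac{rs^r}{i}\,\PP^*(\Xi_i=i-r).\]
Under $\PP^*$ the variable $\xi(Z)$ has mean $1$ and lattice span $1$. Its variance is $O(1)$, because $\PP^*(Z=z)\le1/z!$. The local limit theorem now gives (d).

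Part (c) for $j=1$ follows from (a). For $j=i+1\ge2$, keep only the term $r=1$. By (a) it suffices to show that $\PP^*(\Xi_i=i-1)\ge n^{-o(1)}$. Under $\PP^*$, the values $0$ and $2$ of $\xi(Z)$ have probability $\Omega(1)$, and the value $5$ has probability $\Omega(d^{-1/2})$. Let $u=\min(i,\lceil K\sqrt i\rceil)$ for a large constant $K$. By Chebyshev's inequality, $|\Xi_{i-u}-(i-u)|\le u/2$ with probability at least $1/2$.

The last $u$ terms must then have a prescribed sum. If $u=i$ this sum is $i-1\notin\{1,3\}$, and otherwise it lies in $[4,3u/2]$. In both cases it can be obtained from $u$ terms equal to $0$, $2$ or $5$, using $5$ at most once. Thus $\PP^*(\Xi_i=i-1)\ge d^{-1/2}e^{-O(\sqrt i)}=n^{-o(1)}$.
\end{proof}

By (b), the function $\rho=1-\sum_j\pi_j$ is continuous on $(d_c,\infty)$ and tends to $1$ at infinity.

\subsection{Exploring a square component}
We expose $\Gamma$ through \emph{tests}. At each stage we know the graph $\Gamma[X]$ on a set $X$, we know that $N(g)\subseteq X$ for each pair $g$ tested so far, and we know nothing else. To test a further pair $g\subseteq X$, reveal $Y=N(g)\setminus X$ and $\Gamma[X\cup Y]$, and replace $X$ by $X\cup Y$. The test \emph{finds} the vertices of $Y$, and its \emph{surplus} is $e(X\cup Y)-e(X)-2|Y|\ge0$.

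In probability estimates we stop as soon as a test finds more than $\ell^2$ vertices, which cannot happen on $\mathcal E$. With this convention, all our procedures will have $|X|\le\ell^{10}$. Put $\theta=\ell^{13}p=n^{-1/2+o(1)}$.

\begin{lemma}\label{lem:test}
In the main range, conditionally on the previous tests:
\begin{enumerate}[(a)]
\item for $z\le\ell^2$, a test finds $z$ vertices and has surplus at least $b$ with probability at most $(1+\theta)\theta^b\,\PP(Z=z)$;
\item for a given $U\subseteq[n]$, the law of $|Y\cap U|$ is within total variation distance $\theta$ of the Poisson law with mean $d|U|/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The neighbourhoods in $X$ of the vertices outside $X$ are independent $p$--random subsets of $X$, each conditioned on the decreasing event that it contains no tested pair. Edges outside $X$ are unconditioned. So vertices join $Y$ independently with a common probability $q$, and
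\[p^2(1-p)^{|X|}\le q\le p^2.\]
The upper bound is Harris's inequality. The lower bound holds because the neighbourhood $g$ itself is compatible with the conditioning. This gives (b), and also
\[\PP(|Y|=z)\le\frac{d^z}{z!}e^{-q(n-|X|-z)}\le(1+\theta)\PP(Z=z).\]
Given $Y$, Harris's inequality shows that the surplus is stochastically dominated by a binomial variable with parameters $|X|z+\binom z2\le\ell^{13}$ and $p$. This gives (a).
\end{proof}

To \emph{explore} the component $C=C(f)$ of a non-edge $f$, start with $X=f$ and a queue containing only $f$. Repeatedly remove the first pair $g$ from the queue and test it. Then append, in lexicographic order, all non-edges inside $N(g)$ that have not been reached before, and call $g$ their \emph{parent}. We write $g^-$ for the parent of $g$.

Suppose the test of $g\ne f$ finds a set $Y$ of $z$ vertices and has surplus $b$. Then it appends at least $\xi(z)-b$ pairs, namely the non-edges inside $Y\cup g^-$ that meet $Y$. Likewise, the test of $f$ appends at least $\binom z2-b$ pairs.

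The exploration ends after $|C|$ tests, with $X$ equal to the \emph{span} $\bigcup_{g\in C}(g\cup N(g))$ of $C$. The surpluses add up to $e(X)-(2|X|-4)$, which does not depend on the choice of $f\in C$. We call this the surplus of $C$, and we say $C$ is \emph{regular} if it is zero.

\begin{lemma}\label{lem:regular}
Let $C$ be a regular component with span $X$, explored from $f\in C$.
\begin{enumerate}[(a)]
\item A test that finds $z$ vertices appends exactly $\xi(z)$ pairs, or exactly $\binom z2$ if it is the test of $f$.
\item Every $4$--cycle in $\Gamma[X]$ is a square whose diagonals lie in $C$.
\item If a set $F\subseteq X$ of $a\ge1$ vertices contains no $4$--cycle, then $e(F)\le2a-\sqrt{a/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in X\setminus f$, let $g(w)$ be the pair whose test found $w$. As all surpluses vanish, $g(w)$ is the set of all neighbours of $w$ that were found no later than $w$.

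(a) We show by induction that every $g\in C\setminus\{f\}$ has the following form:
\begin{equation}\label{eq:form}
g=uu',\quad\text{where }g(u)=g^-,\text{ and either }g(u')=g^-\text{ or }u'\text{ lies in the parent of }g^-.
\end{equation}
This is clear for the children of $f$. Suppose it holds for $g$, and let $w\in N(g)$. If $w$ was found no later than $u$, then $w\in g(u)=g^-$. Otherwise $g(w)=g$. So $N(g)=g^-\cup Y$, where $Y$ is the set found by testing $g$. The children of $g$ are therefore exactly the pairs in $Y\cup g^-$ that meet $Y$, and these satisfy~\eqref{eq:form}.

(b) Let $w$ be a vertex of the cycle that was found no earlier than the other three. Its two neighbours on the cycle form the non-edge $g(w)\in C$, and $w$ is not adjacent to the fourth vertex.

(c) Call $w\in F$ \emph{full} if $w\notin f$ and $g(w)\subseteq F$. Let $b\ge1$ be the number of vertices of $F$ that are not full. Then $e(F)\le2(a-b)+b=2a-b$.

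Distinct full vertices have distinct pairs $g(w)$, as $F$ contains no $4$--cycle. For the same reason, if $g\in C\setminus\{f\}$ and $g\subseteq F$, then $g^-\not\subseteq F$. So in~\eqref{eq:form} the vertex $u$ is not full, and $u'$ either is not full or is one of two vertices determined by $u$. The vertices of $f$ are not full either. Hence at most $\binom b2+2b$ pairs of $C$ lie in $F$. It follows that $a\le b+\binom b2+2b\le3b^2$.
\end{proof}

\begin{lemma}\label{lem:tail}
In the main range, let $1\le j\le\ell^3$, $t\ge0$ and $b\in\{0,1,2\}$, and fix a pair $f$. Consider the event that $\mathcal E$ holds, $f$ is a non-edge, and the exploration from $f$ performs $j$ tests of total surplus at least $b$, after which the queue has at most $t$ pairs. This event has probability at most $n^{-b/2+o(1)}s^{-t}e^{-Ij}$.
\end{lemma}

\begin{proof}
Suppose the tests find $z_0,\dots,z_{j-1}$ vertices and have total surplus $b'$. The bound on the queue forces $\binom{z_0}2+\sum_{i\ge1}\xi(z_i)\le j+t+b'$. There are at most $j^{b'}$ ways to distribute the surplus among the tests. By Lemmas~\ref{lem:test}(a) and~\ref{lem:bp}(b), the probability is at most
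\[(1+\theta)^j(1+d)^2s^{-t}e^{-Ij}\sum_{b'\ge b}(j\theta/s)^{b'}.\]
Finally, $(1+\theta)^j=1+o(1)$ and $j\theta/s=n^{-1/2+o(1)}$.
\end{proof}

Taking $t=0$ and summing over $f$ gives, for $j\le\ell^3$ and $b\in\{0,1,2\}$,
\begin{equation}\label{eq:first}
\EE\big[\mathbf 1_{\mathcal E}\cdot\#\{\text{components of size $j$ and surplus at least }b\}\big]\le n^{2-b/2+o(1)}e^{-Ij}.
\end{equation}

\section{Connectivity in square percolation}\label{sec:main}

\subsection{Proof outline}
We first show that w.o.p.\ only one component has size greater than $\ell^3$. Following~\cite{BFS}, we merge large components by sprinkling vertices, since sprinkled edges could destroy squares. To show that no other large component survives, we use the fact that a long exploration has many untested pairs in its queue. Each of these offers a fresh chance of reaching the giant.

By~\eqref{eq:first}, the remaining components have size $O(\ell)$. We count them by the method of moments, with Lemma~\ref{lem:regular}(c) controlling their overlaps. Our error bounds are small enough for a union bound over the whole random graph process. This reduces Theorem~\ref{thm:hitting} to the study of a few small subgraphs.

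\subsection{Uniqueness of the giant component}\label{sec:giant}

\begin{proposition}\label{prop:giant}
Fix $\delta>0$. In the main range, w.o.p.\ $T_1(\Gamma)$ has exactly one component of size greater than $\ell^3$, and its size is at least $(\rho(d)-\delta)\binom n2$.
\end{proposition}

\begin{proof}
We may assume $\delta<\rho(d_c+\varepsilon/2)$. Split $[n]=U\sqcup U'$ with $|U'|=\lfloor\eta n\rfloor$, and put $d'=d|U|/n$ and $\rho'=\rho(d')$. Choose the constant $\eta>0$ so small that, throughout the main range, $d'\ge d_c+\varepsilon/2$ and
\[(\rho'-\delta/2)\tbinom{|U|}2\ge(\rho(d)-\delta)\tbinom n2.\]
Let $M=\lceil\ell^5\rceil$. Let $A$ be the union of the components of $T_1(\Gamma[U])$ of size at least $M$.

Given an untested non-edge $h\subseteq X\cap U$, a \emph{trial} from $h$ is the following variant of the exploration. After testing $h$, we append only the pairs inside $Y\cap U$. After testing any later pair $g$, we append only the pairs inside $(Y\cap U)\cup g^-$ that meet $Y$. The trial fails if a test has positive surplus or the queue empties. It succeeds once $M$ pairs have been reached, and then $h\in A$.

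Every pair tested in a trial, other than $h$, contains a vertex found during that trial. By Lemma~\ref{lem:test}, a trial can be coupled with the breadth-first search of $\mathcal B_{d'}$ with error probability $O(M\theta)$. So whatever the previous tests have shown, it succeeds with probability at least $\rho'-o(1)$.

\smallskip\noindent\textbf{Step 1: w.o.p.\ $|A|\ge(\rho'-\delta/2)\binom{|U|}2$.}
Choose $t=\lceil\ell^2\rceil$ disjoint pairs in $U$ uniformly at random, independently of $\Gamma$, and start with $X$ equal to their union. W.o.p.\ at most $\ell$ of them are edges. Run a trial from each of the others in turn. By Chernoff's inequality, w.o.p.\ at least $(\rho'-\delta/4)t$ of the chosen pairs lie in $A$.

On the other hand, condition on a graph $\Gamma$ with $|A|<(\rho'-\delta/2)\binom{|U|}2$. By Markov's inequality, the event just described then has probability at most $1-\delta/4$. So such graphs have total probability $n^{-\omega(1)}$.

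\smallskip\noindent\textbf{Step 2: w.o.p.\ $A$ lies in one component of $T_1(\Gamma)$.}
By Step 1 we may condition on $\Gamma[U]$ and assume $|A|=\Omega(n^2)$. Split $U'$ into $R=\lceil2\log_2n\rceil$ sets $U_1,\dots,U_R$ of size $\Omega(n/\ell)$, and add them one per round. Before round $i$, partition $A$ into \emph{classes} according to the components of $T_1(\Gamma[U\cup U_1\cup\dots\cup U_{i-1}])$.

We claim that w.o.p.\ each class $K$ with $|K|\le|A|/2$ merges with another class in round $i$. All classes but at most one satisfy this bound. So the claim implies that the number of classes minus one is at least halved in each round, and one class remains at the end.

To prove the claim, choose $K_0\subseteq K$ of size $M$, and let $X_0$ be the union of its pairs. For each $g\in K_0$ in turn, reveal the set $Y_g$ of vertices of $U_i$ whose neighbourhood in $X_0$ is exactly $g$. These sets are disjoint, and on $\mathcal E$ they use only $o(|U_i|)$ vertices in total. Given the earlier sets, each unused vertex joins $Y_g$ independently with probability at least $p^2(1-p)^{2M}\ge1/(3n)$. Hence, with conditional probability $\Omega(\ell^{-2})$, the set $Y_g$ has at least two vertices and its first two are non-adjacent. So w.o.p.\ we obtain $\Omega(\ell^3)$ disjoint non-edges $h\subseteq U_i$, each adjacent in $T_1(\Gamma)$ to a pair of $K$.

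Let $A'$ consist of the pairs of $A\setminus K$ that avoid $X_0$, so that $|A'|=\Omega(n^2)$. The edges between $U_i$ and $U\setminus X_0$ have not been exposed. Thus the sets $N(h)\cap(U\setminus X_0)$ are independent, and each contains a $(d_c/n)$--random subset of $U\setminus X_0$. The number of pairs of $A'$ inside such a subset has mean $\Theta(1)$. Its second moment is $O(1)$, since there are at most $n^3$ ways to choose two intersecting pairs. By the Cauchy--Schwarz inequality, each $h$ is adjacent to a pair of $A'$ with probability $\Omega(1)$. So w.o.p.\ some $h$ is, and the claim follows.

\smallskip\noindent\textbf{Step 3: w.o.p.\ every component of size greater than $\ell^3$ meets $A$.}
Fix a non-edge $f$ and explore from it for $\lfloor\ell^3\rfloor$ tests, starting afresh. By Lemma~\ref{lem:tail}, the probability that the exploration lasts this long and leaves at most $\ell^2$ pairs in the queue is at most
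\[\exp\big(O(\ell^2\log\ell)-\Omega(\ell^3)\big)+\PP(\overline{\mathcal E})=n^{-\omega(1)}.\]
If the queue is longer, select $\lceil\ell^2\rceil$ of its pairs and treat them in turn. Test the current pair, and if the test finds two non-adjacent vertices of $U$, run a trial from them. This leaves the other selected pairs untested. By Lemma~\ref{lem:test}, each selected pair leads to a successful trial with conditional probability $\Omega(1)$. So w.o.p.\ one of them does, and then $C(f)$ meets $A$. A union bound over $f$ completes Step 3.

The three steps together prove the proposition.
\end{proof}

Combine this with~\eqref{eq:first} and Lemma~\ref{lem:bp}(a). For fixed $k\ge1$, in the main range,
\begin{equation}\label{eq:fixed}
\PP(L_1<k\text{ or }L_2\ge k)\le n^{2+o(1)}e^{-dk}+n^{-\omega(1)}.
\end{equation}

\begin{proposition}\label{prop:dense}
If $d\ge40\ell$ and $p\le1-n^{-7/4}$, then for large $n$ the graph $T_1(\Gamma)$ is connected with probability at least $1-n^{-5}$.
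\end{proposition}

\begin{proof}
Suppose $p\le n^{-1/5}$, and put $n'=\lceil30\ell/p^2\rceil$. Then $n^{2/5}\le n'\le n$, and $\mathcal G_{n',p}$ is in the main range with $n'p^2\ge30\ell$. By~\eqref{eq:fixed}, a given set of $n'$ vertices induces a graph with disconnected square graph with probability at most $n^{-10}$. For each choice of two pairs, fix such a set containing both, and take a union bound.

For $p\ge n^{-1/5}$ we argue as in~\cite[Proposition 3.1]{BCF}. W.o.p.\ any four vertices have at least $np^4/2$ common neighbours. Given this many, they form a clique with probability at most $\exp(-(1-p)n^2p^8/9)=\exp(-\Omega(n^{1/4}))$. So w.o.p.\ any two non-edges have a common neighbour in $T_1(\Gamma)$.
\end{proof}

If $1-p=O(n^{-7/4})$, then a.a.s.\ $\overline\Gamma$ is a matching, since $n^3(1-p)^2\to0$. In that case $T_1(\Gamma)$ is complete, and it stays complete as edges are added to $\Gamma$.

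\subsection{The small components: proof of Theorem~\ref{thm:sizes}}\label{sec:small}
If $d\ge40\ell$, then a.a.s.\ $T_1(\Gamma)$ is connected, while $\sum_j\nu_j\to0$ and $\rho(d)\to1$ by Lemma~\ref{lem:bp}. The theorem follows in this case, so we now work in the main range. Let $J=\lceil3\ell/I\rceil+6=O(\ell)$.

Let $K_{2,3}^+$ be $K_{2,3}$ with one edge added inside the part of size three. Its square graph is a path on three vertices. A \emph{pattern} is a pair $P=(H,C)$, where $H$ is a graph on a subset of $[n]$ and $C$ is a component of $T_1(H)$ with span $V(H)$, such that either $C$ is regular or $H\cong K_{2,3}^+$. Its size is $|C|$ and its \emph{weight} is
\[w(P)=p^{e(H)}e^{-d|C|}.\]
The pattern \emph{occurs} if $\Gamma[V(H)]=H$ and no pair of $C$ has a common neighbour outside $V(H)$. Equivalently, $C$ is a component of $T_1(\Gamma)$ whose span induces $H$.

Explore a regular pattern of size $j$ from one of its $j$ pairs. By Lemma~\ref{lem:regular}(a), the numbers $z_0,\dots,z_{j-1}$ of vertices found describe an outcome of $\mathcal B_d$ of size $j$, in breadth-first order. In particular $|V(H)|=2+\sum z_i\le j+2$. Conversely, take such a sequence, a starting pair, and disjoint sets of $z_0,\dots,z_{j-1}$ further vertices. Joining each set to the corresponding pair of the queue produces a regular pattern whose exploration recovers these data. So the regular patterns of size $j\le J$ have total weight
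\[\frac1j\binom n2\sum_{(z_i)}(n-2)_{\sum z_i}\prod_i\frac{p^{2z_i}e^{-d}}{z_i!}=(1+o(1))\binom n2\frac{\pi_j}j .\]
The graph $K_{2,3}^+$ has seven edges and four automorphisms. Hence, for every $j\le J$, the patterns of size $j$ have total weight $(1+o(1))\nu_j$.

\begin{lemma}\label{lem:moments}
Let $1\le k\le J$. Let $\lambda$ be the total weight of the patterns with size in $[k,J]$, and let $\Phi$ be the number of them that occur. Then $\EE(\Phi)_r=(1+o(1))\lambda^r$ for every fixed $r$.
\end{lemma}

\begin{proof}
Consider distinct patterns $P_i=(H_i,C_i)$, $i\in[r]$, that can occur together. The sets $C_i$ are then disjoint. Let $x_i$ and $y_i$ be the numbers of vertices and edges of $H_i$ that lie in $H_1\cup\dots\cup H_{i-1}$. By~\eqref{eq:closure},
\begin{equation}\label{eq:joint}
\PP(P_1,\dots,P_r\text{ occur})\le(1+o(1))\,p^{-\sum_iy_i}\prod_iw(P_i).
\end{equation}
For vertex-disjoint patterns, equality holds up to a factor $1+o(1)$. Indeed, requiring all other pairs inside $\bigcup_iV(H_i)$ to be non-edges costs only a factor $(1-p)^{O(\ell^2)}$.

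Now sample $P_1,\dots,P_r$ independently, choosing $P$ with probability $w(P)/\lambda$. Given its size, the vertex set of each $P_i$ is uniformly distributed. So with $v=J+2$,
\begin{equation}\label{eq:overlap}
\PP(x_i=x\mid P_1,\dots,P_{i-1})\le(rv^2/n)^x.
\end{equation}
Thus vertex-disjoint tuples contribute $(1+o(1))\lambda^r$ to $\EE(\Phi)_r$.

For any other tuple, let $a\ge1$ be the largest number of vertices shared by two of its patterns. At the cost of a factor $r^2$, assume these are $P_1$ and $P_2$. Then $x_2=a$ and $x_i\le ra$ for all $i$. We always have $y_i\le2x_i$, and we claim that
\[y_2\le2a-\sqrt{a/3}.\]
If both patterns are regular, then their common vertices contain no $4$--cycle, by Lemma~\ref{lem:regular}(b) and the disjointness of $C_1$ and $C_2$. So Lemma~\ref{lem:regular}(c) applies. If one of them is a $K_{2,3}^+$, then $a\le5$ and $y_2\le2a-2$, which suffices.

By~\eqref{eq:joint} and~\eqref{eq:overlap}, and since $np^2\ge d_c$, these tuples contribute at most $O(\lambda^r)$ times
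\[\sum_{a=1}^vp^{\sqrt{a/3}}\sum_{x_3,\dots,x_r\le ra}\Big(\frac{rv^2}{np^2}\Big)^{a+x_3+\dots+x_r}
\le\sum_{a=1}^v\exp\big(O(a\log\ell)-\Omega(\sqrt a\,\ell)\big).\]
This is $o(1)$, because $a=O(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
\textbf{Part (i).} Put $\mu=\sum_{j\ge k}\nu_j$. By Proposition~\ref{prop:giant} and~\eqref{eq:first}, a.a.s.\ every component other than the giant has size at most $J$. Also $\sum_{j>J}\nu_j=o(1)$ by Lemma~\ref{lem:bp}(b). So we may assume $k\le J$, and then $\lambda=(1+o(1))\mu+o(1)$. Lemma~\ref{lem:moments} gives $\PP(\Phi=0)=e^{-\mu}+o(1)$.

If $\mu\to\infty$, then a.a.s.\ $\Phi>0$, so $L_2\ge k$. Passing to a subsequence, we may therefore assume $\mu=O(1)$. It remains to show that a.a.s.\ every component of size $j\in[k,J]$ comes from a pattern. We use~\eqref{eq:first} and work on $\mathcal E$.

For $j\notin\{3,5\}$, Lemma~\ref{lem:bp}(c) gives $n^{2-o(1)}e^{-Ij}\le\nu_j$. The expected number of irregular components of these sizes is thus at most $n^{-1/2+o(1)}\mu=o(1)$.

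If $k\le5$, then $\nu_6=O(1)$, so $e^{-I}\le n^{-1/3+o(1)}$. The expected number of irregular components of size $5$ is then at most $n^{3/2-5/3+o(1)}=o(1)$.

If $k\le3$, then $\nu_4=O(1)$, so $e^{-I}\le n^{-1/2+o(1)}$. The expected number of components of size $3$ and surplus at least $2$ is then at most $n^{1-3/2+o(1)}=o(1)$. Finally, take a component of size $3$ and surplus $1$, and explore it from a pair of degree $2$. The first test appends two pairs, so it finds exactly three vertices and has surplus $1$. The other two tests have surplus $0$ and append nothing, so they find nothing. The span therefore induces $K_{2,3}^+$, as required.

\textbf{Part (ii).} The bound on $L_2$ follows from Proposition~\ref{prop:giant} and~\eqref{eq:first}. For fixed $j_0$, the expected number of pairs in regular components of size at most $j_0$ is $(1+o(1))\binom n2\sum_{j\le j_0}\pi_j$. By Lemma~\ref{lem:bp}, this sum tends to $1-\rho(d)$ as $j_0\to\infty$, uniformly in $d$. Hence $\EE L_1\le(\rho(d)+o(1))\binom n2$. Together with the lower bound in Proposition~\ref{prop:giant}, this shows that $L_1/\binom n2-\rho(d)\to0$ in probability. Also $e(\overline\Gamma)=(1+o(1))\binom n2$ a.a.s.

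\textbf{Part (iii).} Let $d=o(\ell)$ and fix $\delta\in(0,1)$. Then $k=\lfloor(2-\delta)\ell/I\rfloor$ tends to infinity, and $\nu_k\ge n^{\delta-o(1)}$ by Lemma~\ref{lem:bp}(c). So a.a.s.\ $L_2\ge k$ by part (i). For constant $d$, Lemma~\ref{lem:bp}(d) gives $\sum_{j\ge k}\nu_j=\Theta(n^2k^{-5/2}e^{-Ik})$, and the last assertion follows from part (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:windows}]
We have $\nu_1\sim\frac12n^2(1+d)e^{-d}$ and $\nu_2\sim\frac18n^2d^2e^{-2d}$. In case (i), $\nu_1\to e^{-c}$ and $\sum_{j\ge2}\nu_j\to0$. In case (ii), $\nu_2\to e^{-2c}/8$ and $\sum_{j\ge3}\nu_j\to0$. Apply Theorem~\ref{thm:sizes}(i) with $k=1$ and $k=2$.
\end{proof}

\subsection{The random graph process: proof of Theorem~\ref{thm:hitting}}\label{sec:process}
Give the pairs independent uniform labels in $[0,1]$, and let $\Gamma_p$ consist of those with label at most $p$. As $p$ increases, $\Gamma_p$ runs through the graphs $G_m$. Define $p_0<p_1<p_2<p_3$ by
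\[np_0^2=0.9\ell,\qquad np_1^2=\ell+\tfrac34\log\ell,\qquad np_2^2=1.9\ell,\qquad np_3^2=50\ell.\]

\begin{lemma}\label{lem:process}
A.a.s.\ all of the following hold.
\begin{enumerate}[(a)]
\item For all $p\ge p_3$, the graph $T_1(\Gamma_p)$ is connected.
\item For all $p\in[p_0,p_3]$, exactly one component of $T_1(\Gamma_p)$ has size at least $3$, and each component of size $2$ consists of the diagonals of a bare square.
\item For all $p\in[p_2,p_3]$, there is no component of size $2$, and each isolated vertex of $T_1(\Gamma_p)$ has at most one common neighbour in $\Gamma_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $p=m/\binom n2$, the graph $\Gnp$ has exactly $m$ edges with probability at least $1/(\binom n2+1)$. So an event of probability at most $n^{-5}$ in $\Gnp$ has probability $O(n^{-3})$ for $G_m$, and we may take a union bound over $m$. Moreover, a.a.s.\ $e(\Gamma_p)=(1+o(1))p\binom n2$ at $p=p_0$ and at $p=p_3$.

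Part (a) now follows from Proposition~\ref{prop:dense} and the remark after it. Applying~\eqref{eq:fixed} with $k=9$ and $0.8\ell\le d\le60\ell$, we see that a.a.s.\ exactly one component has size at least $9$ at every time in $[p_0,p_3]$.

A.a.s.\ $\Gamma_{p_3}$ contains no $K_6$, since $n^6p_3^{15}\to0$. Then, at any time up to $p_3$, any $48$ vertices contain $8$ disjoint non-edges. So a pair in a component of size at most $8$ has fewer than $48$ common neighbours, at that time and at all earlier times.

Let $F$ be a fixed graph with $v$ vertices, $e$ edges and $t$ marked pairs, and let $p\in\{p_0,p_2\}$. Consider the copies of $F$ in $\Gamma_{p_3}$ whose marked pairs all have fewer than $48$ common neighbours in $\Gamma_p$. Their expected number is at most
\begin{equation}\label{eq:marked}
n^{v-e/2+o(1)}e^{-tnp^2}.
\end{equation}
Indeed, the number of outside vertices that are common neighbours of a marked pair is binomial with mean $tnp^2+o(1)$, and it must be less than $48t$.

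For (b), take $p=p_0$. A component of size between $3$ and $8$ contains a path on three pairs. This gives a $K_{2,3}$ or $K_{2,4}$ with three marked pairs, for which~\eqref{eq:marked} is $n^{2-2.7+o(1)}$. In a component of size $2$, any outside common neighbour of one diagonal is adjacent to all four vertices, as otherwise there would be a third pair in the component. This gives $v=5$, $e=8$, $t=2$, and the bound $n^{1-1.8+o(1)}$.

For (c), take $p=p_2$. A component of size $2$ gives $v=e=4$, $t=2$, and the bound $n^{2-3.8+o(1)}$. If an isolated vertex has two common neighbours, then they are adjacent. This gives $v=4$, $e=5$, $t=1$, and the bound $n^{1.5-1.9+o(1)}$. All four bounds are $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
\textbf{Part (i).} The property that every non-edge has at least two common neighbours is preserved by adding edges. When it fails, the square graph has an isolated vertex and at least one other vertex, so it is disconnected. By Lemma~\ref{lem:process}, a.a.s.\ the property implies connectivity at all times $p\ge p_2$. At time $p_2$ we have $\nu_1\to\infty$, so a.a.s.\ $T_1(\Gamma_{p_2})$ is disconnected by Theorem~\ref{thm:sizes}(i). The property therefore fails at time $p_2$, and so also at all earlier times.

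\textbf{Part (ii).} A bare square is an isolated vertex of $S(\Gamma_p)$. Also, a square that is bare at some time has been bare ever since its last edge arrived. We consider three periods.

\emph{Times $p\le\ell/n$.} The expected number of $4$--cycles of $\Gamma_{\ell/n}$ with a chord, or with an outside vertex joined to two of their vertices, is $O(\ell^6/n)$. So a.a.s., throughout this period, every $4$--cycle is a bare square. Then $S(\Gamma_p)$ is disconnected exactly when $\Gamma_p$ has at least two $4$--cycles.

\emph{Times $\ell/n\le p\le p_1$.} For $\ell/n\le a<b\le p_1$, let $D$ count the $4$--cycles of $\Gamma_a$ that are bare squares of $\Gamma_b$. These are bare throughout $[a,b]$, and by~\eqref{eq:closure},
\[\EE D=(1+o(1))\tfrac18n^4a^4e^{-2nb^2}.\]
Two distinct bare squares have four distinct diagonals. So they share at most two vertices and at most one edge. Using~\eqref{eq:closure} again,
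\[\EE D(D-1)\le\big(1+o(1)+O(1/n)+O(1/(n^2a))\big)(\EE D)^2.\]
Hence a.a.s.\ $D\ge2$ whenever $\EE D\to\infty$. For the intervals $[\ell/n,n^{-1/2}]$, $[n^{-1/2},p_0]$ and $[p_0,p_1]$, the mean has order $\ell^4$, $n^{0.2}$ and $\ell^{1/2}$ respectively. So a.a.s.\ there are at least two bare squares at every time in this period.

\emph{Times $p\ge p_1$.} Consider the $4$--cycles whose last edge arrives at a time in $[p_1,p_3]$ and that are bare at that moment. Their expected number is
\[O\Big(\int_{p_1}^{p_3}n^4t^3e^{-2nt^2}\,dt\Big)=O\big(n^3p_1^2e^{-2np_1^2}\big)=O(\ell^{-1/2}).\]
So a.a.s.\ the set of bare squares only shrinks during $[p_1,p_3]$. By Lemma~\ref{lem:process}, $S(\Gamma_p)$ is disconnected at such a time exactly when this set is non-empty, and it is connected at all times $p\ge p_3$.

Together the three periods give part (ii).
\end{proof}

\subsection{Implications for the geometry of the random RACG}\label{sec:geometry}
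Theorem~\ref{thm:bonded} rests on a construction that extends a cubulation of a special subgroup to the whole group. The semidirect decomposition in its proof is known; see Gal~\cite{Gal} and Bonnaf\'e and Dyer~\cite{BD}. For the standard facts on cube complexes and Davis complexes that we use, see~\cite{Davis,BH}.

\begin{proposition}\label{prop:extend}
Let $\Lambda$ be an induced subgraph of a finite graph $\Gamma$, and put $A=W_\Lambda$. For each vertex $v\notin\Lambda$, let $A_v\le A$ be generated by the neighbours of $v$ in $\Lambda$. Let $F$ be a cocompact cubulation of $A$ with a base vertex $o$. Suppose that each $A_v$ preserves, and acts cocompactly on, a convex subcomplex $R_v\subseteq F$ containing $o$. Then $W_\Gamma$ has a cocompact cubulation $Y$ that contains $F$, with its given $A$--action, as a convex subcomplex.
\end{proposition}

\begin{proof}
Let $\widehat\Gamma$ be the possibly infinite graph with vertices $(v,gA_v)$, for $v\notin\Lambda$ and $g\in A$. Its edges join $(v,gA_v)$ to $(v',gA_{v'})$, for every $g\in A$ and every edge $vv'$ of $\Gamma-\Lambda$. The group $A$ acts on $\widehat\Gamma$, and hence on $K=W_{\widehat\Gamma}$. The assignments $(v,gA_v)\mapsto gvg^{-1}$ and $v\mapsto(v,A_v)$, together with the identity on $A$, respect the defining relations and are mutually inverse. So $W_\Gamma\cong K\rtimes A$.

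Let $\Sigma$ be the Davis complex of $K$. It has vertex set $K$, and an edge of \emph{type} $u$ joining $k$ to $ku$ for each vertex $u$ of $\widehat\Gamma$. It is simply connected, and each vertex link is the flag complex of $\widehat\Gamma$. The group $W_\Gamma$ acts on $F\times\Sigma$ by
\[kg\cdot(x,k')=(gx,\;kgk'g^{-1})\qquad(k,k'\in K,\ g\in A).\]
For $u=(v,gA_v)$ put $R_u=gR_v$, which is well defined. Let $Y\subseteq F\times\Sigma$ consist of the cubes $Q\times Q'$ such that $Q\subseteq R_u$ for every type $u$ of an edge of $Q'$. This is a $W_\Gamma$--invariant subcomplex, and it contains every fibre $F\times\{k\}$.

\emph{The action is proper and cocompact.} Each $R_v$ has finitely many $A_v$--orbits of vertices, and $A$ acts properly on $F$. So each vertex of $F$ lies in only finitely many $R_u$, and $Y$ is locally finite. Every vertex of $Y$ is a translate of some $(x,1)$, whose stabiliser is the finite group $\mathrm{Stab}_A(x)$. There are finitely many orbits of vertices because $A$ acts cocompactly on $F$.

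\emph{Links are flag.} Take a set of edges at a vertex $(x,k)$ of $Y$ that pairwise span squares in $Y$. Those in the $F$--direction span a cube $Q$ of $F$, and those in the $\Sigma$--direction span a cube $Q'$ of $\Sigma$. For each type $u$ in $Q'$, the complex $R_u$ contains $x$ and all edges of $Q$ at $x$. By convexity it contains $Q$. So $Q\times Q'\subseteq Y$.

\emph{$Y$ is simply connected.} Collapse each contractible fibre $F\times\{k\}$ to a point, which preserves the homotopy type. The resulting complex has the same vertices as $\Sigma$. Over an edge of type $u$ it has one edge for each vertex of $R_u$. There is at least one such edge, and any two are homotopic relative to their endpoints, because $R_u$ is connected. Every square of $\Sigma$ lifts to $Y$, since its types have the form $u=(v,gA_v)$ and $u'=(v',gA_{v'})$, and $go\in R_u\cap R_{u'}$. Thus $Y$ is connected and $\pi_1(Y)\cong\pi_1(\Sigma)=1$.

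By Gromov's link condition, $Y$ is CAT(0). The subcomplex $F\times\{1\}$ is connected and its links are full subcomplexes of the links of $Y$, so it is convex.
\end{proof}

A square fails to be bonded exactly when every outside common neighbour of one of its diagonals is adjacent to all four of its vertices.

\begin{proof}[Proof of Theorem~\ref{thm:bonded}]
If every square is bonded, then $W_\Gamma$ is coarsely cubically rigid by~\cite[Corollary C]{FLS}. Conversely, let $\Lambda$ be a non-bonded square with diagonals $a_1a_2$ and $b_1b_2$. The neighbours in $\Lambda$ of any outside vertex $v$ form either a clique or all of $\Lambda$. So $A_v$ is either finite or equal to $A=W_\Lambda$.

We use the rotated cubulation of $A\cong D_\infty\times D_\infty$ described in~\cite{FLS}. Let $a_1,a_2,b_1,b_2$ act on $\mathbb R^2$ as the reflections in the lines $x=0$, $x=1$, $y=0$ and $y=1$. This action preserves the square tiling $F$ cut out by the lines $x\pm y\in2\mathbb Z$. Let $o$ be the origin. If $A_v$ is finite, let $R_v$ be the smallest rectangle of $F$ containing $A_vo$. Otherwise let $R_v=F$. Proposition~\ref{prop:extend} gives a cocompact cubulation $Y$ of $W_\Gamma$ in which $F$ is convex.

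The elements $t_1=a_2a_1$ and $t_2=b_2b_1$ translate by $(2,0)$ and $(0,2)$. Consider the triple $1,\ t_1^{2i},\ t_1^it_2^i$. Its median in the Davis complex of $W_\Gamma$ is $t_1^i$. In $Y$, the median of the corresponding orbit points is computed inside $F$, separately in the coordinates $x+y$ and $x-y$. In these coordinates the three points are $(0,0)$, $(4i,4i)$ and $(4i,0)$, so their median is $t_1^it_2^io$. The elements $t_1^i$ and $t_1^it_2^i$ are at distance $2i$, which is unbounded. So $W_\Gamma$ is not coarsely cubically rigid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By Theorem~\ref{thm:bonded}, we need the probability that $\Gamma$ has no non-bonded square. As computed in~\cite{BCF}, the expected number of non-bonded squares is
\[E=3\tbinom n4p^4(1-p)^2\big(1-2p^2(1-p^2)\big)^{n-4}.\]
Passing to subsequences, we may assume that $p$ stays in one of the ranges below.

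\textbf{Case 1: $p\le1/2$.} Here $\gamma\to0$, and we must obtain $e^{-\beta}+o(1)$. Note that bare squares are not bonded.

If $p\le\ell/n$, then a.a.s.\ every $4$--cycle is a bare square. By the classical Poisson law for cycles~\cite{ER}, there is no $4$--cycle with probability $e^{-(np)^4/8}+o(1)=e^{-\beta}+o(1)$. If $\ell/n\le p\le p_1$, then $\beta\to\infty$, and we saw in Section~\ref{sec:process} that a.a.s.\ there is a bare square.

Suppose $p_1\le p\le p_3$, so that $E=O(\beta)=O(\ell^{1/2})$. A non-bonded square that is not bare has an outside vertex adjacent to all four of its vertices. The expected number of these is $O(Enp^4)=o(1)$. By Lemma~\ref{lem:process}(b), a.a.s.\ there is a bare square if and only if $L_2\ge2$. Theorem~\ref{thm:sizes}(i) gives $\PP(L_2<2)=e^{-\nu_2}+o(1)=e^{-\beta}+o(1)$. Finally, if $p_3\le p\le1/2$, then both $E$ and $\beta$ tend to $0$.

\textbf{Case 2: $p\ge1/2$.} Here $\beta\to0$. Put $q=1-p$. If $q\ge10\ell/n$, then $2p^2(1-p^2)\ge3q/4$, so both $E$ and $\gamma$ tend to $0$.

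Suppose $q\le10\ell/n$, and let $\Phi$ count the isolated edges of $\overline\Gamma$. For fixed $r$,
\[\EE(\Phi)_r=(n)_{2r}2^{-r}q^r(1-q)^{2r(n-2r)+2r(r-1)}=(1+o(1))\gamma^r.\]
Hence $\PP(\Phi\le1)=(1+\gamma)e^{-\gamma}+o(1)$. Any two isolated edges of $\overline\Gamma$ are the diagonals of a non-bonded square, which settles the case $\gamma\to\infty$.

If $\gamma=O(1)$, then $E=O(\gamma^2)=O(1)$. Any other non-bonded square has an outside vertex that is a common neighbour of neither diagonal. The expected number of these is $O(Enq^2)=o(1)$. So a.a.s.\ all squares are bonded if and only if $\Phi\le1$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:sizes} assumes that $d-d_c$ is bounded below. Our overlap estimate in Lemma~\ref{lem:moments} needs $a\log\ell=o(\sqrt a\,\ell)$, and this fails for the much larger components to be expected near the critical point.

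\begin{question}
How quickly may $d-d_c$ tend to zero while the formula of Theorem~\ref{thm:sizes}(i) remains valid?
\end{question}

We have not addressed the questions in~\cite{BCF} on the diameter of $T_1(\Gamma)$, or on whether $W_\Gamma$ is quasi-isometric to a right-angled Artin group.

On the geometric side, Proposition~\ref{prop:extend} alters the cubulation along one non-bonded square. Below the connectivity threshold of $S(\Gamma)$ there are many such squares.

\begin{question}
For $n^{-1}\ll p\le\sqrt{(\log n)/n}$, how does the number of cubical coarse median structures on $W_\Gamma$ depend on the number of non-bonded squares of $\Gamma$?
\end{question}

\end{document}
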